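\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bJ}{\mathbf{J}}

\title{A short proof of adaptive posterior contraction\\ in high-dimensional density regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In high-dimensional density regression, the conditional density of a response depends on a few unknown predictors out of a very large number. Shen and Ghosal showed that a prior based on tensor products of B-splines with Dirichlet coefficients adapts to both the sparsity and the smoothness of this density. We give a short and self-contained proof of their theorem, with the same rate, including the logarithmic factors. The proof uses no sieves, tests, covering numbers or general contraction theorem. It rests on the fact that the prior gives appreciable mass to the densities lying above $e^{-1/n}f$, for every $f$ in the model. This one estimate controls both the numerator and the denominator of the posterior. The conclusion is obtained in the stronger form of a bound on the expected posterior loss. The same proof covers deterministic predictors and anisotropic smoothness, including non-integer smoothness levels.
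\end{abstract}

\section{Introduction}

We study the posterior distribution of the conditional density of $Y$ given $\bX=(X_1,\ldots,X_p)$, when $p$ may grow exponentially with a power of the sample size $n$ and only $d$ of the predictors matter. Shen and Ghosal \cite{SG} proposed a prior that selects a set of predictors, then the sizes of the B-spline bases, and then groups of Dirichlet coefficients. Their main result, Theorem~1 of \cite{SG}, concerns a $\beta$-smooth truth and $\log p=O(n^\alpha)$. It states that the posterior contracts at the rate $\max\{n^{-(1-\alpha)/2},n^{-\beta/(2\beta+d+1)}\}$, up to explicit powers of $\log n$.

Their proof applies the general theorem of Ghosal, Ghosh and van der Vaart \cite{GGV}, which depends on the existence of exponentially powerful tests. To apply it, they construct a sieve, bound the prior mass of its complement, and estimate its entropy layer by layer. They then bound the mass of a neighbourhood defined by two moments of the log-likelihood ratio. We know of no other proof for this prior. Different priors for conditional densities have been treated by Norets and Pati \cite{NP}, Yang and Pati \cite{YP}, and recently Norets and Stenborg Petterson \cite{NS}, whose arguments again build on \cite{GGV}.

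Several general methods avoid tests. Walker and Hjort \cite{WH}, Zhang \cite{Z} and Bhattacharya \textit{et al.} \cite{BPY} showed that prior mass near the truth is enough if the likelihood is raised to a power less than one, but this changes the posterior. For the ordinary posterior, Zhang \cite{Z}, Walker \textit{et al.} \cite{WLP} and Xing \cite{X} cover the model by small sets and sum fractional powers of their prior masses. The result closest to our approach is Corollary~3.3 of \cite{Z}, a risk bound that requires a covering by sets of small upper-bracketing radius in addition to a prior mass estimate.

In this paper we show that one prior mass estimate is enough, because it holds at every point of the model. If $g\ge e^{-1/n}f$, then the likelihood of $g$ is at least $e^{-1}$ times that of $f$ for every sample, and the Hellinger distance between $f$ and $g$ is at most $n^{-1/2}$. Restricting the marginal likelihood to such $g$ bounds the denominator of the posterior. Restricting an integral of the square root of the likelihood to the same set bounds the likelihood at all $f$ simultaneously, and hence bounds the numerator. Jensen's inequality turns the two bounds into a risk bound (Lemma~\ref{lem:risk}). It then remains to approximate the truth by one spline and to sum one series.

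The ingredients have precedents. The one-sided neighbourhoods are the shrunken simplices that Blum and Kalai \cite{BK} used to analyse universal portfolios. The use of the square root of the likelihood follows \cite{WH,Z}. Restricting a prior to a small neighbourhood is a standard PAC-Bayesian device \cite{A}, and Jiang \textit{et al.} \cite{JZLC} use it to obtain a uniform likelihood bound in a parametric model. Our spline approximation is classical quasi-interpolation \cite{dB,Sch}, followed by an additive correction. The only results we quote, beyond elementary analysis and probability, are the basic properties of B-splines listed in Section~\ref{sec:splines}.

Section~\ref{sec:model} describes the model and the prior and states three lemmas. Section~\ref{sec:rates} gives the contraction rates, and Section~\ref{sec:proofs} contains all the proofs.

\section{Bayesian density regression}\label{sec:model}

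\subsection{Notation}

Write $\Delta_J$ for the set of probability vectors of length $J$. The relation $u\lesssim v$ means that $u\le Cv$ for a constant $C$ that depends only on the fixed quantities in our assumptions, and $u\asymp v$ means $u\lesssim v\lesssim u$.

For $\beta>0$, put $l=\lceil\beta\rceil-1$. A function on an open unit cube belongs to the H\"older class $\mathcal C^\beta$, with constant $H$, if its partial derivatives of order at most $l$ are bounded by $H$, and those of order $l$ are $(\beta-l)$-H\"older with constant $H$. We call a function on $(0,1)^{d+1}$ \emph{$(\beta_0,\ldots,\beta_d)$-smooth} if, for $k=0,\ldots,d$, it belongs to $\mathcal C^{\beta_k}$ as a function of its $k$th variable, with a constant that does not depend on the other variables. Every function in $\mathcal C^\beta((0,1)^{d+1})$ is $(\beta,\ldots,\beta)$-smooth.

\subsection{B-splines and their tensor products}\label{sec:splines}

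Fix an order $q\in\mathbb N$. For $J\ge q$, divide $(0,1)$ into $K=J-q+1$ equal cells. Let $B_1,\ldots,B_J$ be the B-splines of order $q$ with simple knots between the cells and $q$-fold knots at $0$ and $1$. We use the following properties; see \cite[Chapter IX]{dB}.
\begin{itemize}
\item[(i)] The $B_j$ are nonnegative, sum to one, and span a space that contains all polynomials of degree less than $q$.
\item[(ii)] The support $I_j$ of $B_j$ consists of at most $q$ consecutive cells, so its length is at most $q/K\le q^2/J$.
\item[(iii)] On any cell, the $B_j$ that do not vanish identically there form a basis of the polynomials of degree less than $q$.
\end{itemize}
For $J<q$ we use order $J$ in place of $q$. Any other nonnegative partition of unity with positive integrals would serve equally well. Put $\bar B_j=B_j/\int_0^1B_j$.

A \emph{model} is a pair $(S,\bJ)$, where $S\subset\{1,\ldots,p\}$ and $\bJ=(J_k:k\in\{0\}\cup S)$ is a vector of positive integers. We always write
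\[
r=|S|,\qquad D=J_0\prod_{k\in S}J_k .
\]
With a basis of size $J_k$ in the $k$th variable, the model consists of the conditional densities
\begin{equation}\label{eq:model}
f_\theta(y|\bx)=\sum_{\bj\le\bJ}\theta_{\bj}\,\bar B_{j_0}(y)\prod_{k\in S}B_{j_k}(x_k),
\qquad \theta\in\Theta_{S,\bJ}=(\Delta_{J_0})^{D/J_0}.
\end{equation}
Here, for each fixed $(j_k:k\in S)$, the coefficients form a probability vector in $j_0$.

\begin{lemma}\label{lem:spline}
Let $f_0(y|x_1,\ldots,x_d)$ be a conditional density that is bounded below by a positive constant and is $(\beta_0,\ldots,\beta_d)$-smooth, with $0<\beta_k\le q$. Let $S=\{1,\ldots,d\}$. If $\min_kJ_k$ is sufficiently large, there is $\theta^*\in\Theta_{S,\bJ}$ such that
\[
\|f_0-f_{\theta^*}\|_\infty\lesssim\sum_{k=0}^dJ_k^{-\beta_k}.
\]
\end{lemma}

\subsection{The data and the prior}

The observations $(\bX_i,Y_i)\in(0,1)^p\times(0,1)$, $i=1,\ldots,n$, are independent, and $Y_i$ has conditional density $f_0(\cdot|\bX_i)$. Let $G_i$ be the distribution of $\bX_i$, and let $G=n^{-1}\sum_iG_i$. For conditional densities $f$ and $g$, define
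\[
\rho^2(f,g)=\iint(\sqrt f-\sqrt g)^2\,dy\,dG,\qquad
\KL(f,g)=\iint f\log(f/g)\,dy\,dG .
\]

The prior $\Pi$ is defined on the disjoint union $\Theta$ of the sets $\Theta_{S,\bJ}$. We keep the labels of \cite{SG}. All constants below are positive and fixed, and $\kappa'\ge\kappa''\ge1$.
\begin{itemize}
\item[(A1)] The size $r$ has a fixed positive mass function $\Pi_1$, with $\Pi_1(r)\le\exp\{-\exp(c_0r^{t_0})\}$ for $r\ge1$.
\item[(A2)] Given $r$, each set $S$ of size $r$ has probability $\Pi_2(S|r)\ge c_1'/\binom pr$.
\item[(A3)] Given $S$, the vector $\bJ$ has probability $\Pi_3(\bJ|S)=\prod_{k\in\{0\}\cup S}\tilde\Pi_3(J_k|r)$, where
\[
\exp\{-c_2'j^{r+1}(\log j)^{\kappa'}\}\le\tilde\Pi_3(j|r)\le\exp\{-c_2''j^{r+1}(\log j)^{\kappa''}\}.
\]
The lower bound is required only for $j$ above a threshold that may depend on $r$.
\item[(A4)] Given $(S,\bJ)$, the $D/J_0$ probability vectors in $\theta$ are independent, each with distribution $\mathrm{Dir}(a,\ldots,a)$.
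\end{itemize}
These conditions are implied by those of \cite{SG}, which also include an upper bound in (A2) and have no threshold in (A3). Sizes $r>p$ are discarded. Renormalizing the prior would not change the posterior, so we do not renormalize, and $\Pi(\Theta)\le1$.

We need only one property of the Dirichlet distribution.

\begin{lemma}\label{lem:dir}
There is a constant $b>0$, depending only on $a$, such that for all $n\ge2$, $J\ge1$ and $v\in\Delta_J$, a $\mathrm{Dir}(a,\ldots,a)$ vector $\xi\in\Delta_J$ satisfies
\[
\mathrm P\bigl(\xi_j\ge e^{-1/n}v_j\text{ for all }j\bigr)\ge(nJ)^{-bJ}.
\]
\end{lemma}

\subsection{A bound for the posterior risk}

Let $L(\theta)=\prod_{i=1}^nf_\theta(Y_i|\bX_i)/f_0(Y_i|\bX_i)$ and $Z=\int L\,d\Pi$. The posterior is $d\Pi_n=Z^{-1}L\,d\Pi$, and $\E$ denotes expectation over the data. The next lemma holds for any jointly measurable family of conditional densities $f_\theta$ and any prior of total mass at most one.

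\begin{lemma}\label{lem:risk}
Let $\ell:\Theta\to[1,\infty)$ be measurable. Suppose that for every $\theta\in\Theta$ there is a measurable set $U_\theta\subset\Theta$ such that
\begin{equation}\label{eq:dom}
\Pi(U_\theta)\ge e^{1-\ell(\theta)}\qquad\text{and}\qquad
f_{\theta'}\ge e^{-1/n}f_\theta\quad\text{for all }\theta'\in U_\theta .
\end{equation}
Then, for every $\theta^*\in\Theta$ and $0<\delta\le1$,
\begin{equation}\label{eq:risk}
\frac{\delta n}{4}\,\E\int\rho^2(f_0,f_\theta)\,d\Pi_n(\theta)
\le n\KL(f_0,f_{\theta^*})+\ell(\theta^*)+\log\int e^{\delta\ell}\,d\Pi .
\end{equation}
\end{lemma}

\section{Posterior contraction rates}\label{sec:rates}

\subsection{Isotropic case}

The assumptions on the truth are those of \cite{SG}.
\begin{itemize}
\item[(B1)] The density $f_0$ depends only on $y$ and $(x_k:k\in S_0)$, where $|S_0|=d$ is fixed. As a function of these variables, it belongs to $\mathcal C^\beta((0,1)^{d+1})$ for some $0<\beta\le q$.
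\item[(B2)] Either $\log p\lesssim n^\alpha$ for some $0<\alpha<1$, or $\log p\lesssim\log n$, in which case we put $\alpha=0$.
\item[(B3)] There is a constant $\underline m_0>0$ such that $f_0\ge\underline m_0$.
\end{itemize}

\begin{theorem}\label{thm:iso}
Let $\bX_1,\ldots,\bX_n$ be i.i.d.\ with an arbitrary distribution $G$. Assume \textup{(A1)--(A4)} and \textup{(B1)--(B3)}, and put
\begin{equation}\label{eq:rate}
\varepsilon_n=\max\bigl\{n^{-(1-\alpha)/2}(\log n)^{1/(2t_0)},\;
n^{-\beta/(2\beta+d+1)}(\log n)^{\kappa'\beta/(2\beta+d+1)}\bigr\}.
\end{equation}
Then, for all sufficiently large $n$,
\begin{equation}\label{eq:main}
\E\int\rho^2(f_0,f_\theta)\,d\Pi_n(\theta)\lesssim\varepsilon_n^2 .
\end{equation}
In particular, $\Pi_n\{\theta:\rho(f_0,f_\theta)>M_n\varepsilon_n\}\to0$ in probability for every $M_n\to\infty$.
\end{theorem}

The last assertion is Theorem~1 of \cite{SG}.

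\begin{remark}
The constant in \eqref{eq:main} does not depend on $G$ or $S_0$. It depends on $f_0$ only through $d$, $\beta$, $\underline m_0$ and the H\"older constant. Since $\rho^2(f_0,\cdot)$ is convex, the posterior mean $\hat f_n$ also satisfies $\E\rho^2(f_0,\hat f_n)\lesssim\varepsilon_n^2$.
\end{remark}

\subsection{Anisotropic case}

When the smoothness varies between coordinates, we replace (B1) and (A3) by the following conditions.
\begin{itemize}
\item[(B4)] The density $f_0$ depends only on $y$ and $(x_k:k\in S_0)$, where $|S_0|=d$ is fixed. As a function of these variables, it is $(\beta_0,\ldots,\beta_d)$-smooth for some real numbers $0<\beta_k\le q$.
\item[(A3$'$)] Given $S$, the distribution of $\bJ$ satisfies
\[
\exp\{-c_2'D(\log D)^{\kappa'}\}\le\Pi_3(\bJ|S)\le\exp\{-c_2''D(\log D)^{\kappa''}\}.
\]
The lower bound is required only when $\min_kJ_k$ is above a threshold that may depend on $r$.
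\end{itemize}

\begin{theorem}\label{thm:aniso}
Theorem~\ref{thm:iso} remains true with \textup{(B4)} and \textup{(A3$'$)} in place of \textup{(B1)} and \textup{(A3)}, if $\beta$ in \eqref{eq:rate} is the harmonic mean $(d+1)/\sum_{k=0}^d\beta_k^{-1}$.
\end{theorem}

This contains Theorem~2 of \cite{SG}, where the $\beta_k$ are integers and mixed derivatives are also assumed to be bounded. The extension to non-integer $\beta_k$ was suggested there as a further problem.

\subsection{Deterministic predictors}

For a fixed design, each $G_i$ is a point mass. Then $G$ is the empirical distribution of the predictors, and $\rho$ is the empirical Hellinger distance. The next result contains Theorem~3 of \cite{SG}.

\begin{theorem}\label{thm:fixed}
Theorems~\ref{thm:iso} and~\ref{thm:aniso} hold for independent predictors with arbitrary distributions $G_1,\ldots,G_n$, and in particular for deterministic predictors.
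\end{theorem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Throughout, $n$ is sufficiently large. Let $w=\Pi_1(r)\Pi_2(S|r)\Pi_3(\bJ|S)$ be the prior mass of the model $(S,\bJ)$, and remove from $\Theta$ the models with $w=0$. For $\theta\in\Theta_{S,\bJ}$, put
\[
U_\theta=\{\theta'\in\Theta_{S,\bJ}:\theta'_{\bj}\ge e^{-1/n}\theta_{\bj}\text{ for all }\bj\},
\qquad
\ell(\theta)=1+\log(1/w)+bD\log(nD).
\]
Lemma~\ref{lem:dir}, applied to the $D/J_0$ independent Dirichlet vectors, gives $\Pi(U_\theta)\ge w(nJ_0)^{-bD}\ge e^{1-\ell(\theta)}$. The basis functions in \eqref{eq:model} are nonnegative, so \eqref{eq:dom} holds. By Lemma~\ref{lem:risk}, it suffices to find $\theta^*$ and a fixed $\delta$ for which the right side of \eqref{eq:risk} is $\lesssim n\varepsilon_n^2$.

Let $\eta_n$ be the second entry of the maximum in \eqref{eq:rate}, and let $\tau=(d+1)/(2\beta+d+1)$. Then $n^\tau\le n\eta_n^2$, and (B2) gives
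\begin{equation}\label{eq:budget}
n^\tau+(\log n)^{1/t_0}\log(4p)\lesssim n\varepsilon_n^2 .
\end{equation}
(When $\alpha=0$, the second term on the left is of smaller order than the first.)

\medskip\noindent\emph{The first two terms of \eqref{eq:risk}.}
Take $S=S_0$ and $J_k=\lceil\eta_n^{-1/\beta}\rceil$ for all $k$. Then
\begin{equation}\label{eq:dim}
D\asymp\eta_n^{-(d+1)/\beta}=n\eta_n^2/(\log n)^{\kappa'},
\end{equation}
and in particular $D\le n$. Lemma~\ref{lem:spline} provides $\theta^*$ in this model with $\|f_0-f_{\theta^*}\|_\infty\lesssim\eta_n$, so that $f_{\theta^*}\ge\underline m_0/2$. Since $\log u\le u-1$,
\[
\KL(f_0,f_{\theta^*})\le\iint\frac{(f_0-f_{\theta^*})^2}{f_{\theta^*}}\,dy\,dG\lesssim\eta_n^2\le\varepsilon_n^2 .
\]
Since $\Pi_1(d)>0$ and $\kappa'\ge1$, the lower bounds in (A2) and (A3), together with \eqref{eq:budget} and \eqref{eq:dim}, give
\[
\ell(\theta^*)\lesssim1+d\log p+D(\log n)^{\kappa'}\lesssim n\varepsilon_n^2 .
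\]

\medskip\noindent\emph{The last term of \eqref{eq:risk}.}
Put $c=c_2''(\log2)^{\kappa''-1}$, so that $c_2''(\log j)^{\kappa''}\ge c\log j$ for all $j\in\mathbb N$. In any model, the $r+1$ numbers $(r+1)\log J_k$ have mean $\log D$. Convexity of $u\mapsto ue^u$ on $[0,\infty)$ therefore gives $\sum_kJ_k^{r+1}\log J_k\ge D\log D$. Hence, by (A3),
\begin{equation}\label{eq:tail}
\Pi_3(\bJ|S)\le D^{-cD}.
\end{equation}
Next, $D\log(n^\tau/D)\le n^\tau$ and $\tau\le1$, so $\tau D\log(nD)\le n^\tau+2D\log D$. With $\delta=\min\{1/2,\,c\tau/(8b)\}$, the contribution of the model $(S,\bJ)$ to $\int e^{\delta\ell}d\Pi$ is thus
\[
e^\delta w^{1-\delta}(nD)^{\delta bD}
\le e\,w^{1/2}e^{cn^\tau/8}D^{cD/4}
\le e^{1+cn^\tau/8}\,\Pi_1(r)^{1/2}D^{-cD/4}.
\]
We have $D^{-cD/4}\lesssim D^{-2}$ and $\sum_{\bJ}D^{-2}=(\sum_{j\ge1}j^{-2})^{r+1}\le2^{r+1}$. There are at most $p^r$ sets $S$ of size $r$. Therefore
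\[
\int e^{\delta\ell}\,d\Pi\lesssim e^{cn^\tau/8}\sum_{r\ge0}(2p)^r\,\Pi_1(r)^{1/2}.
\]
Let $R=(2c_0^{-1}\log n)^{1/t_0}$. For $r>R$, the number $\exp(c_0r^{t_0}/2)$ exceeds $n\ge\log(4p)$, and it also exceeds $2r$ because $R$ is large. Then (A1) gives $\Pi_1(r)^{1/2}\le(4p)^{-r}$. For $r\le R$, we use $\Pi_1(r)\le1$. In both cases, the $r$th term of the series is at most $2^{-r}(4p)^R$. By \eqref{eq:budget},
\[
\log\int e^{\delta\ell}\,d\Pi\lesssim n^\tau+R\log(4p)\lesssim n\varepsilon_n^2 .
\]
This proves \eqref{eq:main}. Markov's inequality then gives $\E\,\Pi_n\{\rho(f_0,f_\theta)>M_n\varepsilon_n\}\lesssim M_n^{-2}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aniso}]
Label the active predictors $1,\ldots,d$, and take $J_k=\lceil\eta_n^{-1/\beta_k}\rceil$ in the preceding proof. Since $\sum_k\beta_k^{-1}=(d+1)/\beta$, relation \eqref{eq:dim} still holds, and Lemma~\ref{lem:spline} again gives an error $\lesssim\eta_n$. The lower bound in (A3$'$) gives the same estimate of $\ell(\theta^*)$, and the upper bound gives \eqref{eq:tail} directly. Nothing else changes.
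\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Lemma~\ref{lem:risk} allows arbitrary $G_1,\ldots,G_n$, and the two preceding proofs do not use their equality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spline}]
We begin with one variable. For each $j$, choose a cell in $I_j$. Given a bounded function $g$, interpolate it at the $q$ points dividing this cell into $q+1$ equal parts, by a polynomial of degree less than $q$. Let $\lambda_jg$ be the coefficient of $B_j$ when that polynomial is expanded in the basis of (iii). Then
\begin{equation}\label{eq:dual}
\lambda_jB_k=\mathbf 1\{j=k\},\qquad\lambda_j1=1,\qquad|\lambda_jg|\le C_q\sup_{I_j}|g| .
\end{equation}
The constant depends only on $q$: after the cell is rescaled to $(0,1)$, the relevant knots are integers in $[-q,q]$, so only finitely many functionals occur.

By (i) and \eqref{eq:dual}, the operator $Qg=\sum_j(\lambda_jg)B_j$ satisfies $\|Qg\|_\infty\le C_q\|g\|_\infty$ and fixes polynomials of degree less than $q$. Let $g\in\mathcal C^\beta$ with $\beta\le q$, and let $T$ be its Taylor polynomial of degree $\lceil\beta\rceil-1$ at $x$. By (ii),
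\[
|Qg(x)-g(x)|=|Q(g-T)(x)|\le C_q\sup_{|u-x|\le q^2/J}|g(u)-T(u)|\lesssim J^{-\beta}.
\]

Now let $Q_k$ be this operator acting on the $k$th variable, with $J=J_k$, and put $h=Q_0\cdots Q_df_0$. The identity $f_0-h=\sum_{k=0}^dQ_0\cdots Q_{k-1}(f_0-Q_kf_0)$ gives $\|f_0-h\|_\infty\lesssim\sum_kJ_k^{-\beta_k}$. Define
\[
f^*(y|\bx)=h(y,\bx)+1-\int_0^1h(u,\bx)\,du .
\]
Then $f^*$ integrates to one in $y$. Since $f_0$ does too, $\|f_0-f^*\|_\infty\le2\|f_0-h\|_\infty$. Constants are splines, so $f^*$ has an expansion \eqref{eq:model} with real coefficients $\theta^*_{\bj}$. It remains to show that they form probability vectors.

Integrating the expansion in $y$ and then applying $\lambda_{j_1}\otimes\cdots\otimes\lambda_{j_d}$ gives $\sum_{j_0}\theta^*_{\bj}=1$. Further, $\theta^*_{\bj}$ is a positive multiple of $\Lambda f^*$, where $\Lambda=\lambda_{j_0}\otimes\cdots\otimes\lambda_{j_d}$. For any point $z$ of the box $I=I_{j_0}\times\cdots\times I_{j_d}$, relation \eqref{eq:dual} yields
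\[
|\Lambda f^*-f_0(z)|\le C_q^{d+1}\sup_I|f^*-f_0(z)|\lesssim\sum_{k=0}^dJ_k^{-\min(\beta_k,1)}.
\]
As $f_0$ is bounded away from zero, all $\theta^*_{\bj}$ are positive once $\min_kJ_k$ is large enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dir}]
Write $\xi_j=\gamma_j/\sum_k\gamma_k$ with independent $\mathrm{Gamma}(a,1)$ variables $\gamma_j$, and put $t=1/(nJ)\le1/2$. Suppose that $\gamma_j\in[v_j+t/2,\,v_j+t]$ for every $j$. Then $\sum_k\gamma_k\le1+1/n\le e^{1/n}$, so $\xi_j\ge e^{-1/n}v_j$ for every $j$. Each of these $J$ intervals lies in $[t/2,2]$, where the gamma density is at least $(t/2)^a/\{2e^2\Gamma(a)\}$. Each therefore has probability at least $(t/2)^{a+1}/\{2e^2\Gamma(a)\}$. Since $t\le1/2$, this is at least $t^b$ for some $b$ depending only on $a$. The result follows by independence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:risk}]
We may assume that the right side of \eqref{eq:risk} is finite, so that $\log L(\theta^*)$ is integrable, with mean $-n\KL(f_0,f_{\theta^*})$. Write $\rho_\theta=\rho(f_0,f_\theta)$. By independence and the inequality $u\le e^{u-1}$,
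\[
\E\sqrt{L(\theta)}=\prod_{i=1}^n\iint\sqrt{f_0f_\theta}\,dy\,dG_i\le e^{-n\rho_\theta^2/2}.
\]
Also $\E L(\theta)\le1$, and hence $\E L(\theta)^{1-\delta/2}\le1$. By Fubini's theorem, the random variables
\[
W=\int\sqrt{L(\theta)}\,e^{n\rho_\theta^2/2}\,d\Pi(\theta),\qquad
V=\int L^{1-\delta/2}e^{\delta\ell}\,d\Pi
\]
satisfy $\E W\le1$ and $\E V\le\int e^{\delta\ell}d\Pi$. Likewise $\E Z\le1$.

If $\theta'\in U_\theta$, then $L(\theta')\ge e^{-1}L(\theta)$ and
\[
\rho^2(f_\theta,f_{\theta'})=2-2\iint\sqrt{f_\theta f_{\theta'}}\,dy\,dG\le2-2e^{-1/(2n)}\le1/n .
\]
The triangle inequality then gives $n\rho_{\theta'}^2\ge n\rho_\theta^2/2-1$. Restricting the integrals $Z$ and $W$ to $U_\theta$, we obtain, for all $\theta$ simultaneously,
\begin{equation}\label{eq:two}
Z\ge e^{-\ell(\theta)}L(\theta),\qquad
W\ge e^{-\ell(\theta)}\sqrt{L(\theta)}\,e^{n\rho_\theta^2/4}.
\end{equation}
The first inequality, at $\theta^*$, shows that $Z>0$ almost surely, so the posterior is well defined. Raise the second to the power $\delta$, multiply by $L^{1-\delta/2}e^{\delta\ell}$ and integrate. This gives $\int e^{\delta n\rho_\theta^2/4}L\,d\Pi\le W^\delta V$. By Jensen's inequality and the first part of \eqref{eq:two},
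\[
\frac{\delta n}{4}\int\rho_\theta^2\,d\Pi_n
\le\log\int e^{\delta n\rho_\theta^2/4}\,d\Pi_n
\le\log\frac{W^\delta V}{Z}
\le\delta\log W+\log V+\ell(\theta^*)-\log L(\theta^*).
\]
Take expectations. Since $\E\log W\le\log\E W\le0$ and $\E\log V\le\log\E V\le\log\int e^{\delta\ell}d\Pi$, we obtain \eqref{eq:risk}.
\end{proof}

\end{document}
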